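\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{subsection}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\heading}[1]{\medskip{\textbf{\sffamily #1}}}
\newcommand{\step}[2]{\smallskip\emph{Step #1. #2}}

\title{A short proof of boundedness of Fano type fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14J45, 14E30, 14F18, 14C20.}

\begin{document}

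\begin{abstract}
We give a short proof of Birkar's theorem that $\epsilon$-lc log Calabi-Yau fibrations of Fano type, with bounded base and bounded degree, form a bounded family. The main step turns a single lc complement into a klt one by means of a multiplier ideal on a smooth birational model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction}

The ground field is algebraically closed of characteristic zero. The contractions which occur in the minimal model program are morphisms $X\to Z$ along which $-K_X$ is positive. If $Z$ is a point, then by Birkar's solution of the BAB conjecture \cite{BAB}, bounds on the dimension and on the singularities confine $X$ to finitely many families. Over a base of positive dimension this already fails for the Hirzebruch surfaces. Birkar showed in \cite{LCY} (see also \cite{FT}) that one more numerical condition restores boundedness. Our purpose is to give a simpler proof of this result.

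\begin{defn}[{\cite[Definition 1.1]{LCY}}]\label{d-fib}
Fix $d,r\in\N$ and $\epsilon>0$. A projective $\epsilon$-lc pair $(X,B)$ of dimension $d$, together with a contraction $f\colon X\to Z$ and a very ample divisor $A$ on $Z$, is called a \emph{$(d,r,\epsilon)$-Fano type fibration} if
\begin{itemize}
\item $X$ is of Fano type over $Z$, or equivalently $-K_X$ is big over $Z$,
\item $A^{\dim Z}\le r$, and
\item $K_X+B\sim_\R f^*L$, where $L$ is an $\R$-divisor with $A-L$ ample.
\end{itemize}
\end{defn}

\heading{Boundedness.}
The result in question is the following.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{LCY}}]\label{t-main}
Fix $d,r\in\N$ and $\epsilon,\delta>0$. As $(X,B)\to Z$ runs through the $(d,r,\epsilon)$-Fano type fibrations, the varieties $X$ stay in a bounded family. So do the couples $(X,\Supp\Delta)$, where $0\le\Delta\le B$ is any $\R$-divisor with no coefficient in $(0,\delta)$.
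\end{thm}

The coefficients of $B$ are arbitrary real numbers, $K_X$ need not be $\Q$-Cartier, and $f$ may be birational. We prove the theorem in the following form, which is the only statement carried through our induction on dimension.

\begin{thm}\label{t-pol}
Given $d,r\in\N$ and $\epsilon>0$, there is $v\in\N$ such that every $(d,r,\epsilon)$-Fano type fibration $(X,B)\to Z$ admits a very ample divisor $H$ on $X$ with $H^d\le v$ and with $H-f^*A$ ample.
\end{thm}

\heading{Singularities.}
In \cite{LCY} the next statement is part of the induction. Here it is only a consequence.

\begin{cor}[{\cite[Theorem 1.6]{LCY}}]\label{c-lct}
Given $d,r\in\N$ and $\epsilon>0$, there is $t>0$ such that $(X,B+tP)$ is klt whenever $(X,B)\to Z$ is a $(d,r,\epsilon)$-Fano type fibration, $P\ge0$ is $\R$-Cartier, and one of $f^*A+B-P$ and $f^*A-K_X-P$ is pseudo-effective.
\end{cor}

\heading{Idea of the proof.}
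To apply the boundedness criterion of Hacon, M$^{\rm c}$Kernan and Xu, we must trade $B$ for a klt boundary with bounded denominators. Let $Y$ be the anti-canonical model of $X$ over $Z$, and let $G$ be the pullback of $A$ to $Y$. By induction and the cone theorem, $N=lG-K_Y$ is ample of bounded volume for a bounded $l$. We then have two boundaries $\Q$-linearly equivalent to $N$. One of them, $\Lambda$, has bounded denominators but is only lc; it comes from local complements, which become global by Castelnuovo-Mumford regularity. The other, $C$, is $\epsilon$-lc but has uncontrolled denominators.

Move their average to a smooth bounded model $W$. Its log discrepancies turn out to be at least a fixed multiple of the log discrepancies $a(D,W,0)$ of $W$ itself. On the other hand, a multiplier ideal approximates it by a divisor with denominator $m$, with an error of order $\frac1m a(D,W,0)$. So for a bounded $m$ the approximation is still klt. There is also enough room to make it effective on $X$, and to make its support carry a divisor which is ample over $Z$. The criterion then applies to $X$ directly.

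\heading{Earlier work.}
The only earlier proof of Theorem \ref{t-main} known to us is that of \cite{LCY,FT}. We rely on the same theorems about Fano varieties, complements and lc thresholds as that proof does. They predate \cite{LCY} and are stated in \ref{ss-quoted}. No result of \cite{LCY,FT} is invoked. The following parts of the original argument are no longer needed:
\begin{itemize}
\item the simultaneous induction on three theorems;
\item the construction of complements through a prescribed divisor, and the passage from these to klt complements \cite[Section 4 and 5.11--5.17]{LCY};
\item the induction on the Picard number \cite[5.20--5.24]{LCY}, which uses generalised pairs, singularities on the base of a Mori fibre space, and boundedness of minimal models of general type.
\end{itemize}

Several ideas are borrowed. The use of the cone theorem to get nefness in \ref{p-num} is due to Jiang \cite[Lemma 3.2]{Jiang}; see also \cite[5.2]{LCY}. The bounded model is built as in \cite{HMX1} and \cite[5.10]{LCY}. Averaging a sub-boundary with a reduced divisor in order to apply Theorem \ref{t-lct} is Birkar's device \cite{BAB}, \cite[5.13]{LCY}, and the final perturbation by an ample divisor follows \cite[5.26]{LCY}. Lemma \ref{l-approx} is an algebraic form of Demailly's approximation \cite{Dem,DEL}. Its closest earlier use that we know of is by Jiao \cite{Jiao}. He proves a similar comparison of log discrepancies for birational morphisms to $\PP^n$ by a different method, and then uses multiplier ideals to obtain a boundary with coefficients bounded from below. Lemma \ref{l-NS} is a variant of results in \cite[Section 12]{KM92}; compare also \cite[Corollary 4.17]{HQZ}. We prove both lemmas.

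\heading{Plan of the paper.}
Section 2 contains the quoted results and the two lemmas. In Section 3 we construct $\Lambda$ and $W$. In Section 4 we construct the klt boundary and prove \ref{t-pol}, \ref{t-main} and \ref{c-lct}.

\section{\bf Preliminaries}

\subsection{Ground field}
It suffices to prove Theorem \ref{t-pol} over $\C$. Indeed, any one fibration is defined over a countable algebraically closed field $k_0$, which embeds into $\C$. The conditions in \ref{d-fib} are unaffected by extensions of algebraically closed fields. A divisor $H$ found over $\C$ can be spread out over a $k_0$-variety and specialised to a general $k_0$-point. So we work over $\C$ until Theorem \ref{t-pol} is proved.

\subsection{Divisors and pairs}\label{ss-div}
We follow the terminology of \cite{KM98,Compl}. For a prime divisor $D$ over $X$, we write $a(D,X,B)$ for its log discrepancy and $\mu_DP$ for its coefficient in the pullback of an $\R$-Cartier divisor $P$. The pair $(X,B)$ is $\epsilon$-lc if $a(D,X,B)\ge\epsilon$ for all $D$.

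Let $X$ and $W$ be normal projective varieties which are birational over $Z$, and suppose $K_X+B$ is $\R$-Cartier. The \emph{crepant transform} of $B$ is the divisor $B_W$ on $W$ with coefficients $1-a(D,X,B)$. If $K_X+B$ is $\R$-linearly equivalent to the pullback of a divisor on $Z$, then $K_W+B_W$ is equivalent to the pullback of the same divisor, and $a(D,W,B_W)=a(D,X,B)$ for every $D$ over $X$. The same holds for $\Q$-linear and linear equivalence.

If $P$ is nef on $X$ and ample over $Z$, and $G$ is the pullback of an ample divisor on $Z$, then $P+G$ is ample: it is a convex combination of $P$ and the ample divisor $P+jG$, $j\gg0$.

\subsection{Bounded families}\label{ss-bnd}
A number is \emph{bounded} if it is bounded from above in terms of $d,r,\epsilon$. A \emph{couple} is a normal projective variety with a reduced divisor. A set of couples is bounded if its members occur as fibres of finitely many projective families. By the theory of Chow varieties, a set of couples $(X,\Sigma)$ of dimension $d$ is bounded exactly when there are very ample divisors $H$ on the $X$ with $H^d$ and the \emph{degree} $H^{d-1}\cdot\Sigma$ uniformly bounded. A set of pairs $(X,\Theta)$ is \emph{log birationally bounded} if there are birational maps $W\bir X$ and a bounded set of couples $(W,\Sigma)$ such that $\Sigma$ contains the exceptional divisors of $W\bir X$ and the birational transform of $\Supp\Theta$.

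\subsection{Quoted results}\label{ss-quoted}
Besides \cite{BCHM} and textbook material, we use the following results. In each of them $d,v\in\N$ and $\epsilon,\delta>0$ are fixed.

\begin{thm}[{\cite[Corollary 1.4]{BAB}}]\label{t-BAB}
The $d$-dimensional projective varieties $X$ which have a big boundary $B$ with $(X,B)$ $\epsilon$-lc and $K_X+B\sim_\R0$ form a bounded family.
\end{thm}

\begin{thm}[{\cite[Theorem 1.8]{BAB}}]\label{t-lct}
There is $t=t(d,v,\epsilon)>0$ with the following property. Let $(X,B)$ be a projective $\epsilon$-lc pair of dimension $d$, let $H$ be very ample with $H^d\le v$, and let $P\ge0$ be $\R$-Cartier. If $H-B$ and $H-P$ are pseudo-effective, then $(X,B+tP)$ is klt.
\end{thm}

\begin{thm}[{\cite[Theorems 1.8 and 1.2]{Compl}}]\label{t-compl}
There is $n=n(d,\epsilon)\in\N$ with the following property. Let $Y$ be an $\epsilon$-lc variety of dimension $d$, and let $Y\to Z$ be a contraction with $\dim Z>0$ and $-K_Y$ ample over $Z$. Then
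\begin{enumerate}
\item every point of $Z$ has an open neighbourhood $U$ such that $(Y_U,\frac1nR)$ is lc for some $R\in|-nK_{Y_U}|$, where $Y_U$ is the inverse image of $U$;
\item $|-nK_\Phi|$ defines a birational map for a general fibre $\Phi$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.6]{HMX2}}]\label{t-HMX}
Consider a log birationally bounded set of projective $\epsilon$-lc pairs $(X,\Theta)$ of dimension $d$, with $K_X+\Theta$ ample and with the non-zero coefficients of $\Theta$ at least $\delta$. Then the couples $(X,\Supp\Theta)$ form a bounded family.
\end{thm}

\begin{lem}[{\cite[Lemma 3.2]{HMX1}}]\label{l-HMX}
Let $(V,\Sigma)$ be a couple of dimension $d$, and let $M$ be a base point free Cartier divisor defining a birational morphism. Then
$$
\Sigma\cdot((4d+2)M)^{d-1}\le2^d\vol(K_V+\Sigma+(4d+2)M).
$$
\end{lem}

\begin{thm}[{Cone theorem, \cite[Theorem 1.1]{Fujino}}]\label{t-cone}
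Let $(Y,\Theta)$ be a projective pair of dimension $d$ with arbitrary singularities. Then $\overline{NE}(Y)$ is generated by its $(K_Y+\Theta)$-non-negative part, the image of the closed cone of curves of the non-lc locus, and curves $\gamma$ with $0<-(K_Y+\Theta)\cdot\gamma\le2d$.
\end{thm}

\subsection{Approximation by integral divisors}
The error in the next lemma does not depend on $P$. We will apply the lemma to a large multiple of a given divisor and then divide.

\begin{lem}\label{l-approx}
Let $W$ be a smooth projective variety of dimension $d$ with a very ample divisor $H$. Let $P\ge0$ be a $\Q$-divisor and $J\sim_\Q P$ an integral divisor. Then there is $Q\in|J+K_W+(d+1)H|$ such that
$$
|\mu_DQ-\mu_DP|\le a(D,W,0)
$$
for every prime divisor $D$ over $W$.
\end{lem}

\begin{proof}
Let $\mathcal J=\mathcal J(P)$ be the multiplier ideal and $\mu_D\mathcal J$ its order along $D$. Then
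$$
\mu_DP-a(D,W,0)<\mu_D\mathcal J\le\mu_DP.
$$
The first inequality is immediate from the definition of $\mathcal J$. For the second, take $j\in\N$ with $jP$ integral; subadditivity \cite[Theorem 9.5.20]{Laz} gives $\cO_W(-jP)=\mathcal J(jP)\subseteq\mathcal J^j$.

By Nadel vanishing and Castelnuovo-Mumford regularity \cite[Theorems 9.4.8 and 1.8.5]{Laz}, the sheaf $\cO_W(J+K_W+(d+1)H)\otimes\mathcal J$ is globally generated. Let $Q$ be the divisor of a general section. On a log resolution $W'$ of $\mathcal J$, the pullback of $Q$ is the divisor of $\mathcal J$ plus a smooth, possibly empty, divisor $Q'$. Since $(W',Q')$ is lc,
$$
0\le\mu_DQ-\mu_D\mathcal J=\mu_DQ'\le a(D,W',0)\le a(D,W,0).
$$
The two displays give the claim.
\end{proof}

\subsection{Relative N\'eron-Severi groups in families}
We write $N^1(W/Z)$ for the space of $\Q$-Cartier $\Q$-divisors modulo numerical equivalence over $Z$. In a bounded family, $N^1(W)$ need not have generators of bounded degree, as quartic surfaces show. The obstruction comes from holomorphic $2$-forms, and it is absent in our relative situation.

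\begin{lem}\label{l-NS}
Let $\pi\colon\mathcal W\to T$ be a smooth projective morphism of varieties with connected fibres $W_t$, and let $g\colon\mathcal W\to\PP$ be a morphism to a projective space. Then there are finitely many morphisms of varieties $T_j\to T$, and relative effective divisors $\Xi_j$ on $\mathcal W\times_TT_j$, with the following property. Every closed point $t\in T$ with $R^2g_{t*}\cO_{W_t}=0$ lifts to a point of some $T_j$ such that the components of the corresponding fibre of $\Xi_j$ span $N^1(W_t/\PP)$.
\end{lem}

\begin{proof}
By Noetherian induction we may shrink $T$ and replace it by a finite cover. Put $h=(g,\pi)\colon\mathcal W\to\PP\times T$ and let $\rho\colon\PP\times T\to T$ be the projection. By generic flatness and base change, we may assume that $R^2g_{t*}\cO_{W_t}$ vanishes either for no $t$ or for all $t$, and only the second case needs a proof. We may also assume that there are relative effective divisors $\Xi^1,\dots,\Xi^p$ which span $N^1$ of the geometric generic fibre, hence of a very general fibre $W_s$. Finally, we may assume that the constructible sheaf
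$$
\mathbb K=\ker\big(R^2\pi_*\Q\to\rho_*R^2h_*\Q\big)
$$
is a local system. By proper base change, $\mathbb K_t$ consists of the classes in $H^2(W_t,\Q)$ which restrict to zero on every fibre of $g_t$.

Let $\Phi$ be a fibre of $g_s$, and let $\tilde\Phi$ be the disjoint union of resolutions of its components. A class in $H^2(W_s,\Q)$ vanishes on $\Phi$ if and only if it vanishes on $\tilde\Phi$ \cite[Proposition 8.2.7]{Del}. Hence $\mathbb K_s$ is a Hodge substructure. Its complexification contains $H^{0,2}(W_s)$, because $H^2(W_s,\cO)\to H^2(\tilde\Phi,\cO)$ factors through a stalk of $R^2g_{s*}\cO_{W_s}=0$. So the orthogonal complement of $\mathbb K_s$ under a polarisation has type $(1,1)$, and is spanned by divisors by the Lefschetz $(1,1)$ theorem. Thus
$$
H^2(W_t,\Q)=\mathbb K_t+\sum_i\Q\,[\Xi^i_t]
$$
holds for $t=s$. Both sides are stalks of local systems, so it holds for all $t$. Classes in $\mathbb K_t$ vanish on curves contracted by $g_t$, so the $\Xi^i_t$ span $N^1(W_t/\PP)$. Take the divisor $\sum\Xi^i$.
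\end{proof}

\section{\bf Complements on Fano fibrations}

\subsection{Set-up}\label{ss-setup}
Let $d\ge2$ and $\epsilon<1$, and assume Theorem \ref{t-pol} in dimension $d-1$. Let $f\colon(Y,B)\to Z$ be a $(d,r,\epsilon)$-Fano type fibration such that $\dim Z>0$ and $-K_Y$ is ample over $Z$. Put $G=f^*A$. Note that $B$ is $\R$-Cartier, $Y$ is $\epsilon$-lc, and $G-K_Y-B$ is nef.

\subsection{Ampleness and volume}
Both of the bounds below come from the cone theorem. This is the only place where the induction hypothesis is used.

\begin{prop}\label{p-num}
In the setting of \ref{ss-setup}, there is a bounded $u\in\N$ such that $uG-K_Y$ is ample. Moreover, if
$$
l=2u+d+1\quad\mbox{and}\quad N=lG-K_Y,
$$
then $N^d$ is bounded.
\end{prop}

\begin{proof}
\step{1}{We apply induction to a general member of $|G|$.}
Such a member is connected if $\dim Z\ge2$, and consists of at most $r$ fibres if $\dim Z=1$. Let $S$ be any of its connected components. Then $K_S\sim(K_Y+G)|_S$, and $(S,B|_S)\to f(S)$ is a $(d-1,2^{d-1}r,\epsilon)$-Fano type fibration with respect to $2A|_{f(S)}$. So there is a very ample $H_S$ with $H_S^{d-1}$ bounded and $H_S-2G|_S$ ample. By Theorem \ref{t-cone}, $K_S+2dH_S$ is nef, so
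$$
(2d+1)H_S-(G-K_Y)|_S\sim(K_S+2dH_S)+(H_S-2G|_S)
$$
is ample. After multiplying $H_S$ by $2d+1$, both $H_S-G|_S$ and $H_S-(G-K_Y)|_S$ are ample.

\step{2}{We find a bounded $c\in\N$ with the following property:}
\begin{itemize}
\item[$(*)$] if $P\ge0$ is nef over $Z$ and $G-K_Y-P$ is nef, then $P+cG$ is nef.
\end{itemize}
Take the member of $|G|$ general with respect to $P$ as well. By Step 1, $H_S-B|_S$ and $H_S-P|_S$ are ample. So Theorem \ref{t-lct} gives $t>0$, depending only on $d,r,\epsilon$, such that $(S,B|_S+tP|_S)$ is klt. On a log resolution of $(Y,B+P)$, a non-klt place of $(Y,B+tP)$ with positive-dimensional image in $Z$ would cut out a non-klt place of this pair. Hence the non-klt locus of $(Y,B+tP)$ lies in finitely many fibres of $f$.

Now $K_Y+B+tP$ is nef over $Z$, and $G\cdot\gamma\ge1$ for each curve $\gamma$ not contracted by $f$. Therefore $K_Y+B+tP+2dG$ is non-negative on all the generators listed in Theorem \ref{t-cone}, so it is nef. Adding $G-K_Y-B$, we see that $tP+(2d+1)G$ is nef. Take $c=\lceil(2d+1)/t\rceil$.

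\step{3}{We apply $(*)$ twice.}
Put $u=c+2d+1$. Taking $P=B$ and adding $G-K_Y-B$ shows that $(c+1)G-K_Y$ is nef. So $uG-K_Y$ is ample by \ref{ss-div}.

Suppose that $-K_Y-uG$ is big, and take $0\le P\sim_\Q-K_Y-uG$. By $(*)$, the divisor $-K_Y-(2d+1)G$ is nef. Then $-K_Y$ is ample, so $\overline{NE}(Y)$ is generated by curves $\gamma$ with
$$
(2d+1)G\cdot\gamma\le-K_Y\cdot\gamma\le2d.
$$
This forces $G\equiv0$, which contradicts $\dim Z>0$.

Thus $N-(l+u)G$ is not big. As $lH_S-N|_S$ is ample by Step 1, Siu's criterion for bigness \cite[Theorem 2.2.15]{Laz} gives
$$
N^d\le d(l+u)\,N^{d-1}\cdot G\le d(l+u)\sum_S(lH_S)^{d-1}.
$$
The right hand side is bounded.
\end{proof}

\subsection{An lc complement and a bounded model}
From now on $l,N$ are as in \ref{p-num} and $n$ is as in \ref{t-compl}. We regard $Z$ as embedded in a projective space by $|A|$.

\begin{prop}\label{p-model}
In the setting of \ref{ss-setup}, there exist a divisor $0\le\Lambda\sim_\Q N$, a smooth projective variety $W$ with a morphism $g\colon W\to Z$, a birational map $W\bir Y$ over $Z$, a reduced simple normal crossing divisor $\Sigma$ on $W$, and an integral divisor $M\ge0$ on $W$, such that
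\begin{enumerate}
\item $(Y,\Lambda)$ is lc;
\item each prime divisor on $W$ which is not in $\Sigma$ is a divisor on $Y$ which is not in $\Supp\Lambda$;
\item $\mu_DM\le n\mu_D\Lambda$ for every prime divisor $D$ over $Y$;
\item $(W,\Sigma,\cO_W(M),g)$ is a fibre of one of finitely many smooth projective families depending only on $d,r,\epsilon$, each equipped with a relative divisor, a line bundle which is big on all fibres, and a morphism to a projective space.
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}{We show that $\mathcal F=f_*\cO_Y(nN-G)$ is globally generated.}
We have $nl-(n+1)u\ge d+1$. So for $0\le i\le d$ the divisor
$$
nN-(i+1)G-K_Y=(n+1)(uG-K_Y)+\big(nl-(n+1)u-i-1\big)G
$$
is ample. Apply Kawamata-Viehweg vanishing for $\Q$-Cartier Weil divisors on the klt variety $Y$ \cite[1-2-5 and 1-2-6]{KMM}, both over $Z$ and globally. This gives
$$
H^i(Z,\mathcal F(-iA))=H^i(Y,nN-(i+1)G)=0\quad\mbox{for all $i>0$.}
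$$
So $\mathcal F$ is $0$-regular, hence globally generated.

\step{2}{We construct $\Lambda$.}
Take a resolution $p\colon V\to Y$ with $p^*|nN-G|=|M_0|+R_0$, where $|M_0|$ is base point free and the $\Q$-divisor $R_0\ge0$ is the fixed part. We may assume that $\Supp R_0$ and the exceptional locus together form a simple normal crossing divisor. Write $K_V+E_V=p^*K_Y$.

Let $U,R$ be as in \ref{t-compl}(1), with $U$ affine and $A|_U\sim0$. Then $R$ is the divisor of a section of $\mathcal F$ over $U$. By Step 1 this section is an $\cO_Z(U)$-linear combination of global sections, so $p^*R\ge R_0$ over $U$. Since $(Y_U,\frac1nR)$ is lc and such $U$ cover $Z$, all coefficients of $E_V+\frac1nR_0$ are at most $1$.

Pick a general $M_V\in|M_0+p^*G|$ and put $\Lambda=\frac1np_*(M_V+R_0)$. Then $n\Lambda\in|nN|$ and $np^*\Lambda=M_V+R_0$. By Bertini's theorem, $(Y,\Lambda)$ is lc.

\step{3}{We construct $W$.}
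By Step 1, $H^0(Y,nN-G)$ surjects onto $H^0(\Phi,-nK_\Phi)$ for a general fibre $\Phi$ of $f$. So by \ref{t-compl}(2), the systems $|M_0|$ and $|p^*G|$ together map $V$ birationally onto a subvariety $W_0$ of a product of two projective spaces. The pullback of $\cO(1,1)$ is $\cO_V(M_V)$. Thus $W_0$ has degree $M_V^d\le(nN)^d$, and the dimensions of the two spaces are less than $h^0(M_V)\le M_V^d+d$.

Let $\Sigma_V$ be the reduced divisor formed by the exceptional divisors of $p$ and the birational transform of $\Supp\Lambda$. Both $p_*\Sigma_V$ and $p_*M_V$ are at most $n\Lambda$, and $N-K_Y$ is ample because $l\ge2u$. Hence
$$
\vol(K_V+\Sigma_V+(4d+2)M_V)\le\vol(K_Y+(4d+3)nN)\le((4d+3)n+1)^dN^d.
$$
By Lemma \ref{l-HMX}, the divisorial part $\Sigma_0$ of the image of $\Sigma_V$ in $W_0$ has bounded degree. So the $(W_0,\Sigma_0)$ belong to finitely many families of subvarieties.

Resolving these families and using Noetherian induction, we obtain resolutions $W\to W_0$ which lie in finitely many smooth families, and on which the prime divisors that are contracted or mapped into $\Sigma_0$ form a simple normal crossing divisor $\Sigma$. Let $g$ be induced by the second projection. The divisor $M_V$ is pulled back from an effective Cartier divisor on the normalisation of $W_0$; let $M$ be the pullback of that divisor to $W$. Then (4) holds, and (3) follows from $M_V\le np^*\Lambda$. A prime divisor on $W$ outside $\Sigma$ is a divisor on $V$ outside $\Sigma_V$, which gives (2).
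\end{proof}

\section{\bf Klt complements and boundedness}

\subsection{Auxiliary divisors}\label{ss-aux}
Keep the notation of \ref{ss-setup} and \ref{p-model}. The variety $Y$ has rational singularities, and $R^if_*\cO_Y=0$ for $i>0$ by Kawamata-Viehweg vanishing. Passing through a common resolution of $Y$ and $W$, we get $R^2g_*\cO_W=0$. So by Lemma \ref{l-NS}, we may assume that the families in \ref{p-model}(4) also carry an effective divisor $\Xi$ whose components span $N^1(W/Z)$.

On each family choose a relatively very ample divisor $H$ such that, on every fibre,
\begin{equation}\label{e-H}
H-\Sigma,\quad H-M,\quad H+K_W-lg^*A\quad\mbox{are ample.}
\end{equation}
In particular $K_W+H$ is ample. Since $M$ is big, there is $e\in\N$ such that $eM-K_W-(d+1)H-3\Sigma-\Xi$ has a non-zero section on the generic fibre, hence on every fibre by semicontinuity. Thus we have a bounded $e$ and an integral divisor $F$ on $W$ with
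\begin{equation}\label{e-F}
F\ge3\Sigma+\Xi\quad\mbox{and}\quad K_W+(d+1)H+F\sim eM.
\end{equation}
Degrees on $W$ are taken with respect to $H$. The degrees of $H$, $\pm K_W$, $\Sigma$, $M$, $F$ and $g^*A$ are bounded.

\subsection{From lc to klt}
The next proposition is the main step. Its last assertion will make the transform of $\Gamma$ effective on every variety whose anti-canonical model is $Y$.

\begin{prop}\label{p-klt}
In the setting of \ref{ss-aux}, there exist a bounded $m\in\N$ and a divisor $\Gamma$ on $W$, with $m\Gamma$ integral, such that
\begin{enumerate}
\item $m(K_W+\Gamma)\sim ml\,g^*A$, and $\Supp\Gamma$ has bounded degree;
\item $a(D,W,\Gamma)\ge\frac\epsilon4$ for every prime divisor $D$ over $W$;
\item if $a(D,Y,0)\le1$, then $a(D,W,\Gamma)\le1$, and the latter inequality is strict if $D$ is exceptional over $W$ or is a component of $F$.
\end{enumerate}
\end{prop}

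\begin{proof}
\step{1}{We move two boundaries to $W$ and bound their negative coefficients.}
As $N$ is ample, $Y$ is $\epsilon$-lc and $\epsilon<1$, there is $0\le C\sim_\Q N$ with $(Y,C)$ $\epsilon$-lc. Let $E_W,C_W,\Lambda_W$ be the crepant transforms of the boundaries $0,C,\Lambda$. Since $K_Y+N=lG$, both $K_W+C_W$ and $K_W+\Lambda_W$ are $\Q$-linearly equivalent to $lg^*A$, and they have the same log discrepancies as $K_Y+C$ and $K_Y+\Lambda$. By \ref{p-model}(1),(2), the divisors $E_W$ and $\Lambda_W$ are supported on $\Sigma$, and
$$
E_W\le\Lambda_W\le\Sigma,\qquad E_W\le C_W.
$$

Let $p,q$ be the maps from a common resolution to $Y,W$. By \ref{p-model}(3) and \eqref{e-F}, $en\,p^*N-q^*H$ is pseudo-effective. Both $p^*N$ and $q^*H$ are nef, so
$$
H^{d-1}\cdot q_*p^*N=(q^*H)^{d-1}\cdot p^*N\le(en)^{d-1}N^d.
$$
It follows that the effective divisor
$$
\Sigma-E_W\sim_\Q K_W+\Sigma-lg^*A+q_*p^*N
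$$
has bounded degree. Hence it is at most $b\Sigma$ for a bounded $b\in\N$, and so $C_W$ and $\Lambda_W$ are both at least $(1-b)\Sigma$.

\step{2}{We compare the log discrepancies of $\Omega:=\frac12(C_W+\Lambda_W)$ with those of $W$.}
By Step 1,
$$
\Delta:=\tfrac1bC_W+(1-\tfrac1b)\Sigma
$$
is effective, and $(W,\Delta)$ is $\frac\epsilon b$-lc because $(W,\Sigma)$ is lc. By \eqref{e-H} and \eqref{e-F}, both $H-\Delta$ and $H-\frac1eF$ are ample. Theorem \ref{t-lct} therefore gives a bounded $\lambda\in\N$ with $\mu_DF\le\lambda\,a(D,W,\Delta)$ for every $D$ over $W$.

Since $0\le a(D,W,\Sigma)\le a(D,W,\Lambda_W)$, each of $a(D,W,\Sigma)$ and $a(D,W,\Delta)$ is at most
$$
a(D,W,C_W)+a(D,W,\Lambda_W)=2a(D,W,\Omega).
$$
Using $\Sigma\le F$ we obtain
\begin{equation}\label{e-key}
a(D,W,0)+\mu_DF\le a(D,W,\Sigma)+2\mu_DF\le(2+4\lambda)\,a(D,W,\Omega).
\end{equation}

\step{3}{We define $\Gamma$ and prove (1) and (2).}
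Let $m=\max\{4+8\lambda,\,2ne\}$. Apply Lemma \ref{l-approx} to
$$
P=m(\Omega+b\Sigma)\ge0\quad\mbox{and}\quad J=m(lg^*A-K_W+b\Sigma),
$$
and let $Q$ be the resulting divisor. Put
$$
\Gamma:=\Omega+\tfrac1m(Q-P+F-eM)=\tfrac1m(Q+F-eM)-b\Sigma.
$$
By \eqref{e-F}, $Q+F-eM\sim J$. Moreover $Q,F,M,\Sigma$ are effective integral divisors of bounded degree. This proves (1). By Lemma \ref{l-approx}, \eqref{e-key} and the choice of $m$,
$$
a(D,W,\Gamma)\ge a(D,W,\Omega)-\tfrac1m\big(a(D,W,0)+\mu_DF\big)\ge\tfrac12a(D,W,\Omega)\ge\tfrac\epsilon4,
$$
which is (2).

\step{4}{We prove (3).}
Assume $a(D,Y,0)\le1$. By \ref{p-model}(3) and $m\ge2ne$,
$$
a(D,W,\Omega)=a(D,Y,0)-\tfrac12\mu_D(C+\Lambda)\le1-\tfrac em\mu_DM.
$$
Together with Lemma \ref{l-approx} this gives
$$
a(D,W,\Gamma)\le1-\tfrac1m\big(\mu_DF-a(D,W,0)\big).
$$
Also $a(D,W,\Sigma)\le a(D,Y,\Lambda)\le1$, that is, $a(D,W,0)\le1+\mu_D\Sigma$.

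If $\mu_D\Sigma\ge1$, then $\mu_DF\ge3\mu_D\Sigma>a(D,W,0)$, so $a(D,W,\Gamma)<1$.

If $\mu_D\Sigma=0$, then $a(D,W,0)\le1$, so $D$ is a divisor on the smooth variety $W$. It is not in $\Sigma$, hence not in $\Supp M$ by \ref{p-model}(2),(3). Therefore $\mu_D\Gamma=\frac1m\mu_D(Q+F)$. This is non-negative, and it is positive if $D$ is a component of $F$.
\end{proof}

\subsection{Proofs of \ref{t-pol}, \ref{t-main} and \ref{c-lct}}
It remains to pass from $Y$ to an arbitrary Fano type fibration.

\begin{proof}[Proof of Theorem \ref{t-pol}]
\step{1}{We pass to the anti-canonical model.}
If $Z$ is a point, apply Theorem \ref{t-BAB}. If $d=\dim Z=1$, then $X=Z$ and we take $2A$. So we may assume that $d\ge2$, $\dim Z>0$ and $\epsilon<1$, and that the theorem holds in dimension $d-1$.

By \cite{BCHM} there is a small $\Q$-factorialisation $X'\to X$, and $-K_{X'}$ has an ample model $Y$ over $Z$. The map $X\bir Y$ is birational, its inverse contracts no divisor, and $-K_Y$ is ample over $Z$. If $B_Y$ is the pushdown of $B$, then $(Y,B_Y)\to Z$ is a $(d,r,\epsilon)$-Fano type fibration by \ref{ss-div}. On a common resolution the pullback of $-K_{X'}$ is at least that of $-K_Y$, so
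$$
a(D,Y,0)\le a(D,X',0)=1\quad\mbox{for every prime divisor $D$ on $X$.}
$$

\step{2}{We obtain a klt complement on $X$.}
Apply \ref{p-model}, \ref{ss-aux} and \ref{p-klt} to $(Y,B_Y)\to Z$, and let $\Gamma_X$ be the crepant transform of $\Gamma$ on $X$. By \ref{p-klt} and Step 1, $m\Gamma_X$ is integral and effective, $m(K_X+\Gamma_X)\sim ml\,f^*A$, and $(X,\Gamma_X)$ is $\frac\epsilon4$-lc. Moreover $\Supp\Gamma_X$ contains each prime divisor on $X$ which is exceptional over $W$ or is a component of $F$.

Every divisor on $Y$ is a divisor on $X$, so $\Sigma$ contains the exceptional divisors of $W\bir X$ by \ref{p-model}(2). The couples $(W,\Sigma\cup\Supp\Gamma)$ thus show that the pairs $(X,\Gamma_X)$ are log birationally bounded.

\step{3}{We find a divisor $R$ which is supported on $\Gamma_X$ and ample over $Z$.}
Take any ample divisor $A_X$ on $X$, and a common resolution $U$ of $X'$ and $W$ with maps $\alpha\colon U\to X$ and $q\colon U\to W$. The components of $F$ span $N^1(W/Z)$. So their birational transforms and the $q$-exceptional divisors span $N^1(U/Z)$. Let $R_U$ be a $\Q$-linear combination of these divisors with $R_U\equiv\alpha^*A_X$ over $Z$.

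In particular $R_U\equiv0$ over $X$. So $R_U$ descends to $X'$ by the negativity lemma, and then to $X$ by the base point free theorem \cite[Theorem 3.24]{KM98}, as $(X,\Gamma_X)$ is klt. That is, $R:=\alpha_*R_U$ is $\Q$-Cartier and $R_U=\alpha^*R$. Then $R\equiv A_X$ over $Z$, so $R$ is ample over $Z$. By Step 2, $\Supp R\subseteq\Supp\Gamma_X$.

\step{4}{We conclude.}
Put $\Theta=\Gamma_X+\eta R$, where $\eta>0$ is a small rational number which may depend on $X$. Then $\Supp\Theta=\Supp\Gamma_X$, the non-zero coefficients of $\Theta$ are at least $\frac1{2m}$, the pair $(X,\Theta)$ is $\frac\epsilon8$-lc, and
$$
K_X+\Theta\sim_\Q lf^*A+\eta R
$$
is ample. By Theorem \ref{t-HMX}, the couples $(X,\Supp\Gamma_X)$ form a bounded family. So there is a very ample $H_X$ on $X$ for which $H_X^d$ and
$$
s:=H_X^{d-1}\cdot f^*A=\tfrac1lH_X^{d-1}\cdot(K_X+\Gamma_X)
$$
are bounded.

Embed $X$ by $|H_X|$. Given $x\in X$, a general member of $|f^*A|$ is reduced of degree $s$ and avoids $x$. The cone over it with a general linear vertex of suitable dimension is a hypersurface of degree $s$ which also avoids $x$. Hence $|sH_X-f^*A|$ is base point free, and $(s+1)H_X$ has the required properties.
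\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $H,v$ be as in Theorem \ref{t-pol}. Adjunction to a general curve section gives $-H^{d-1}\cdot K_X\le(d-1)v+2$. Since $H-f^*L$ is ample,
$$
\delta\,H^{d-1}\cdot\Supp\Delta\le H^{d-1}\cdot B=H^{d-1}\cdot(f^*L-K_X)\le dv+2.
$$
Both assertions now follow from \ref{ss-bnd}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-lct}]
We may replace $X$ by a small $\Q$-factorialisation. Let $H$ be as in Theorem \ref{t-pol}. As $K_X+2dH$ is nef, $(2d+2)H-(2f^*A-K_X)$ is ample. The divisor $f^*A-K_X-B$ is nef, so under either hypothesis $2f^*A-K_X-P$ is pseudo-effective. Hence $(2d+2)H-B$ and $(2d+2)H-P$ are pseudo-effective, and Theorem \ref{t-lct} applies.
\end{proof}

\end{document}
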